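\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{klaim}{Claim}

\DeclareMathOperator\tw{tw}
\DeclareMathOperator\wcol{wcol}
\DeclareMathOperator\WReach{WReach}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}

\title{Lower Bounds for Centered Colorings of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $p$-\emph{centered} coloring of a graph, each connected subgraph receives
more than $p$ colors or has a vertex whose color is not repeated in it.
Dębski, Felsner, Micek, and Schröder proved that $\Oh(p^3\log p)$ colors suffice
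for planar graphs, found examples that need $\Omega(p^2\log p)$ colors, and
conjectured that the smaller bound is the correct one. Joret and Micek
conjectured the analogous bound $\Oh(r^2\log r)$ for the weak coloring numbers of
planar graphs.

We disprove both conjectures. We show that: (1)~some planar graphs need
$\Omega(p^{7/3}/\log^2p)$ colors in every $p$-centered coloring; (2)~some planar
graphs have $r$-th weak coloring number $\Omega(r^3)$, which matches the known
upper bound; (3)~the known bounds for planar graphs in terms of their treewidth
are optimal up to logarithmic factors, for treewidth up to $p^{1/3}$ and up to
$r$, respectively. All three results come from one family of graphs, assembled
from copies of a binary tree standing on a grid.
\end{abstract}

\section{Introduction}

Classes of bounded expansion, introduced by Nešetřil and Ossona de
Mendez~\cite{NOdM08}, are a common generalization of classes of bounded degree
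and classes that exclude a minor. They can be characterized by the boundedness of
several sequences of graph parameters. For a concrete class, the growth of these
sequences measures how sparse the class is. For graphs of bounded treewidth this
growth is known exactly. For planar graphs, the two best known sequences have
been determined only up to a nearly linear factor, and in both cases the lower
bound was expected to be tight. This paper shows that it is tight in neither
case.

\subsection{Centered colorings and weak coloring numbers}

Let $\phi$ be a coloring of the vertices of a graph $G$. A color is \emph{unique}
in a subgraph $H$ if exactly one vertex of $H$ has it. The coloring is
$p$-\emph{centered} if every connected subgraph with at most $p$ colors has a
unique color. We write $\chi_p(G)$ for the least number of colors in a
$p$-centered coloring of $G$.

Let $\sigma$ be a linear ordering of $V(G)$. A vertex $u$ is \emph{weakly
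$r$-reachable} from $v$ if there is a path from $v$ to $u$ with at most $r$ edges
on which $u$ is the smallest vertex. These vertices $u$ form the set
$\WReach_r[G,\sigma,v]$. The $r$-th \emph{weak coloring number}, defined by
Kierstead and Yang~\cite{KY03}, is
\[
\wcol_r(G)=\min_\sigma\ \max_{v\in V(G)}\ \bigl|\WReach_r[G,\sigma,v]\bigr|.
\]
A class has bounded expansion exactly when $\chi_p$ is bounded on it for each
$p$~\cite{NOdM08}, and exactly when $\wcol_r$ is bounded on it for each
$r$~\cite{Zhu09}.

\subsection{Algorithmic applications}

Both parameters appear in the guarantees of algorithms for sparse graphs. The
subgraph isomorphism algorithm of Pilipczuk and Siebertz~\cite{PS19} runs through
all $p$-element sets of colors of a $p$-centered coloring. The ratio of Dvořák's
approximation algorithm for distance domination~\cite{Dvo13} is a function of a
weak coloring number. Lower bounds for planar graphs therefore limit what such
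algorithms can gain from better colorings or better orderings.

\subsection{Results}

All logarithms are to base $2$. Our main result is the following.

\begin{theorem}\label{thm:centered}
There are planar graphs $G$ with $\chi_p(G)\in\Omega(p^{7/3}/\log^2p)$.
\end{theorem}

Dębski, Felsner, Micek, and Schröder~\cite{DFMS21} used the product structure
theorem of~\cite{DJMMUW20} to prove the upper bound $\Oh(p^3\log p)$. They also
proved the lower bound $\Omega(p^2\log p)$ and conjectured that it is tight.
These were the best known bounds, see~\cite{HLMR26}.
Theorem~\ref{thm:centered} refutes the conjecture by a polynomial factor. We do
not improve the upper bound, so the correct exponent remains undetermined between
$7/3$ and $3$.

For weak coloring numbers we close the gap.

\begin{theorem}\label{thm:wcol}
The maximum of $\wcol_r(G)$ over all planar graphs $G$ is $\Theta(r^3)$.
\end{theorem}

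The upper bound $\wcol_r(G)\leq\binom{r+2}{2}(2r+1)$ for planar $G$ is due to van
den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz~\cite{HOQRS17}.
The lower bound is new. The previous one was $\Omega(r^2\log r)$, by Joret and
Micek~\cite{JM22}, who conjectured it to be tight. The bound $\Oh(r^3)$ also holds
for graphs of bounded genus~\cite{HOQRS17} and for $K_{3,t}$-minor-free
graphs~\cite{HW18}. Hence Theorem~\ref{thm:wcol} settles the order of growth for
these classes too, where $t\geq3$ is fixed.

Theorem~\ref{thm:wcol} has a consequence for centered colorings. Call a coloring
\emph{ordered $p$-centered} if there is an ordering of the vertices such that, in
every connected subgraph with at most $p$ colors, the color of the smallest
vertex is unique. This notion is used in~\cite{HLMR24}, and the colorings of
bounded treewidth graphs in~\cite{PS19} are of this kind. Such colorings cannot
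lower the exponent in the upper bound of~\cite{DFMS21}.

\begin{corollary}\label{cor:ordered}
There are planar graphs that need $\Omega(p^3)$ colors in every ordered
$p$-centered coloring.
\end{corollary}

The earlier lower bounds for planar graphs were attained by graphs of treewidth
$3$. Bounded treewidth cannot give more. Hodor, La, Micek, and
Rambaud~\cite{HLMR26} proved that every planar graph $G$ satisfies
\begin{equation}\label{eq:hlmr}
\chi_p(G)\in\Oh\bigl((\tw(G)+1)\,p^2\log p\bigr)
\quad\text{and}\quad
\wcol_r(G)\in\Oh\bigl((\tw(G)+1)\,r^2\log r\bigr).
\end{equation}
We show that the linear dependence on the treewidth is necessary, up to
logarithmic factors.

\begin{theorem}\label{thm:tw}
There is a constant $\varepsilon>0$ such that the following holds for every
integer $d\geq20$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item\label{tw-cen} For every $p\geq250d^3$ there is a planar graph $G$ with
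$\tw(G)\leq13d$ and $\chi_p(G)\geq\varepsilon\, d\,p^2/\log^2d$.
\item\label{tw-wcol} For every $r\geq45d$ there is a planar graph $G$ with
$\tw(G)\leq13d$ and $\wcol_r(G)\geq\varepsilon\, d\,r^2$.
\end{enumerate}
\end{theorem}

Taking $d=\lfloor(p/250)^{1/3}\rfloor$ gives Theorem~\ref{thm:centered}, and
taking $d=\lfloor r/45\rfloor$ gives the lower bound in Theorem~\ref{thm:wcol}.

The outer layer of our proofs follows earlier work. We attach many copies of a
graph to a vertex in order to control the ordering, as in~\cite{GKRSS18,JM22}, or
to find identically colored copies, as in~\cite{DFMS21}. Collecting colors along
a spine is also an idea from~\cite{DFMS21}. The new ingredient is the piece that
is being repeated. It can be crossed in $\Oh(d)$ steps, yet it contributes
$\Omega(d^2)$ colors or reachable vertices.

\subsection{Paper Overview}

Section~\ref{sec:construction} describes the graphs and proves a lemma about
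detours in triangulations. In Section~\ref{sec:centered} we prove
Theorem~\ref{thm:tw}\ref{tw-cen}. Section~\ref{sec:wcol} contains the proofs of
Theorem~\ref{thm:tw}\ref{tw-wcol} and Corollary~\ref{cor:ordered}; it can be read
without Section~\ref{sec:centered}. Section~\ref{sec:further} lists open
questions.

\section{The construction: Chains of towers}\label{sec:construction}

We identify a set of vertices with the subgraph it induces. For a set $A$, let
$N(A)$ be the set of vertices outside $A$ with a neighbor in $A$. Let $\partial A$
be the set of vertices in $A$ with a neighbor outside $A$. Throughout, $d\geq20$
is an integer.

\subsection{Towers}

The \emph{tower} $X(n,d)$ has the vertices $(i,x)$ with $0\leq i\leq n+d$ and
$0\leq x<2^{\min(i,n)}$. The vertices with first coordinate $i$ form \emph{row}
$i$. The vertex $(i,x)$ is joined to each of the following vertices that exists:
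\begin{itemize}[nosep]
\item to $(i,x+1)$;
\item if $i<n$, to its \emph{children} $(i+1,2x)$ and $(i+1,2x+1)$, and to
$(i+1,2x+2)$;
\item if $i\geq n$, to its \emph{child} $(i+1,x)$, and to $(i+1,x+1)$.
\end{itemize}
Rows $0,\ldots,n$ form a triangulated version of the graph known as the X-tree, a
binary tree with a path on each level. Rows $n,\ldots,n+d$ form a triangulated
grid, which we call the \emph{base}. Row $n$ is the \emph{ceiling} of the base.
The vertex $(0,0)$ is the \emph{top}, and the vertices of row $n+d$ are the
\emph{leaves}. A \emph{column} is a set $\{(n,x),\ldots,(n+d,x)\}$.

The tower has maximum degree at most $7$, and each row is a path. Drawing the rows
on horizontal lines gives a plane drawing in which all inner faces are triangles,
and the top and all leaves lie on the outer face. Every vertex is reached from the
top by a \emph{vertical path}, in which each step goes to a child. A vertex in row
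$i\leq n$ and its descendants induce a copy of $X(n-i,d)$, called a
\emph{subtower}.

From now on $X=X(3d,d)$. Vertical paths in $X$ have at most $4d+1$ vertices.

\subsection{Detours}

Let $U$ be a set of vertices and let $D$ be a component of $G-U$. Then
$N(D)\subseteq U$ and $\partial D\subseteq N(U)$. The next lemma says that a path
through $D$ can be rerouted along either of these two sets. Its first part is
standard; see Timár~\cite{Tim13} for more general statements.

\begin{lemma}\label{lem:detour}
Let $G$ be a connected plane graph whose inner faces are triangles, and let
$U\subseteq V(G)$ be nonempty and connected.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item\label{det-boundary} For every component $D$ of $G-U$, both $N(D)$ and
$\partial D$ are connected.
\item\label{det-reroute} Let $B$ be a connected set that meets $U$, and let $\calD$
be the set of components of $G-U$ that meet $B$. Then both of the following sets
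are connected:
\[
(B\cap U)\cup\bigcup_{D\in\calD}N(D),\qquad
(B\cap U)\cup\bigcup_{D\in\calD}\partial D.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every component of $G-U$ has a neighbor in $U$, so $G-D$ is connected. Hence the
edges leaving $D$ form a minimal edge cut, and their duals form a cycle. This
cycle visits the outer face at most once. We can therefore list the edges of the
cut so that any two consecutive ones lie on a common triangle. The ends in $D$ of
two consecutive edges are equal or adjacent, and so are their ends in $N(D)$. This
proves~\ref{det-boundary}.

Consider a path in $B$ with both ends in $U$. Each maximal subpath outside $U$
lies in a single $D\in\calD$. Its ends are in $\partial D$, and the vertices just
before and after it are in $N(D)$. By~\ref{det-boundary} we can replace it by a
walk through $N(D)$, or by a walk through $\partial D$. So $B\cap U$ lies in one
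component of each set in~\ref{det-reroute}. Finally, for every $D\in\calD$ some
edge of $B$ joins $\partial D$ to $N(D)\cap B$. Thus $N(D)$, respectively
$\partial D$, lies in the same component.
\end{proof}

\subsection{Constructing the family of graphs}

Let $a$ and $b$ be positive integers, and put
\[
c=ab\,d^2,\qquad \ell=a(4d+1)+b.
\]
We define graphs $G_0,G_1,\ldots,G_{ab}$. Each has a \emph{root} and a set of
\emph{open} vertices. The graph $G_0$ is a single vertex, which is its root and is
open. For $t\geq1$ we obtain $G_t$ in two steps.
\begin{enumerate}
\item Take a copy of $X$, called the \emph{first tower} of $G_t$. For each of its
leaves $y$, take $c^{|V(G_{t-1})|}+1$ new copies of $G_{t-1}$ and join their roots
to $y$. We say that these copies are \emph{attached at} $y$. The root is the top
of the first tower. The open vertices are this root and the open vertices of all
attached copies.
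\item If $a$ divides $t$, add a new vertex, called a \emph{hub}, adjacent to all
open vertices. The hub becomes the root and the only open vertex.
\end{enumerate}

\begin{lemma}\label{lem:planar}
Every $G_t$ is planar and has treewidth at most $13d$.
\end{lemma}

\begin{proof}
By induction, $G_t$ has a plane drawing with its root and all open vertices on the
outer face. In the first step we place the copies in the outer face of the tower
and join each to it by a single edge. This keeps all open vertices on the outer
face. In the second step we place the hub in the outer face, and then choose a
face incident with the hub as the new outer face.

A planar graph of radius $\rho$ has treewidth at most $3\rho+1$~\cite{RS84}, so
$\tw(X)\leq12d+1$. A copy of $G_i$ with $a\mid i$ is joined to the rest of the
graph only through its root. Hence $G_t$ is obtained by gluing, at cut vertices,
graphs of the following form: towers and single vertices joined by bridges,
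together with at most one further vertex, a hub. Therefore
$\tw(G_t)\leq12d+2\leq13d$.
\end{proof}

A \emph{chain} in $G_t$ is a sequence
$G_t=G^t\supset G^{t-1}\supset\cdots\supset G^0$ in which $G^{i-1}$ is one of the
copies of $G_{i-1}$ attached to the first tower $X_i$ of $G^i$. The towers
$X_t,\ldots,X_1$ of a chain are pairwise disjoint. Because of the hubs, one short
path passes close to all of them.

\begin{lemma}\label{lem:spine}
For every chain in $G_t$, where $0\leq t\leq ab$, there is a path $S$ from the root
of $G^t$ to the vertex of $G^0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $S$ has at most $\ell$ vertices.
\item Every vertex of $S$ lies in some $X_i$ or is the root of some $G^i$.
\item The top of every $X_i$ lies on $S$ or has a neighbor on $S$.
\end{enumerate}
\end{lemma}

We call $S$ the \emph{spine} of the chain.

\begin{proof}
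Let $q=\lfloor t/a\rfloor$. For $i=t,t-1,\ldots,qa+1$, follow the vertical path
from the top of $X_i$ to the leaf at which $G^{i-1}$ is attached. Then visit the
roots of $G^{qa},G^{(q-1)a},\ldots,G^0$. For $1\leq j\leq q$, the root of $G^{ja}$
is a hub. It is adjacent to the root of $G^{(j-1)a}$ and to the tops of
$X_{ja},\ldots,X_{(j-1)a+1}$. So we get a path as required, and it has at most
$(a-1)(4d+1)+b+1\leq\ell$ vertices.
\end{proof}

\section{Lower bound for centered colorings: Posts and color collecting}
\label{sec:centered}

We will find a chain in which every tower has at least $d^2/2$ colors that do not
occur on the later towers. The following lemma is the main step. In its
application, $F(y)$ is the set of colors of a tower that are missing from a chain
attached at $y$.

\begin{lemma}\label{lem:tower}
Let $\phi$ be any coloring of $X$. For each leaf $y$, let $F(y)$ be a set of at
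most $d^2/2$ colors. Then there are a connected subgraph $H$ of $X$ with at most
$27d^2$ vertices, and a nonempty set $Q$ of at most $8\log d$ leaves of $X$ lying
in $H$, such that no color of $\bigcap_{y\in Q}F(y)$ is unique in $H$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:tower}}

Suppose that no such pair $(H,Q)$ exists, and put $M=d^2$. As $d\geq20$, we have
\begin{equation}\label{eq:large}
2^d>2dM+4M.
\end{equation}

A \emph{post} is a path in the base that starts at a leaf, its \emph{foot}, and
ends in the ceiling. Every column is a post, and every post has at least $d+1$
vertices. A connected set that contains a leaf $y$ and a vertex of the ceiling
contains a post with foot $y$: follow a path from $y$ until it first reaches the
ceiling. A set of vertices is \emph{rainbow} if its colors are pairwise distinct.

The plan is to find $d$ disjoint posts whose union is rainbow and takes its colors
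from a set of size $M$, which is impossible. We gain one post for every two rows
of the binary tree. To do so, we delete vertices with unique colors and walk
around them until the deleted vertices contain a post.

\subsubsection*{1. From leaves to blocks}

A single leaf might be lost in the deletions, so we work with many leaves at once.
A \emph{block} is a set of $4M$ consecutive leaves. For a block $\beta$, let
$F(\beta)$ be the set of colors that belong to $F(y)$ for at least $2M$ leaves
$y\in\beta$. Double counting gives $2M\cdot|F(\beta)|\leq4M\cdot M/2$, that is,
$|F(\beta)|\leq M$.

\begin{klaim}
Every set $T$ of at least $3M$ leaves of a block $\beta$ has a nonempty subset $Q$
with $|Q|\leq4\log d$ and $\bigcap_{y\in Q}F(y)\subseteq F(\beta)$.
\end{klaim}

\begin{proof}
Start with any one leaf of $T$. The intersection then has at most $M/2$ colors
outside $F(\beta)$. Each such color belongs to $F(y)$ for fewer than
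$2M\leq\frac23|T|$ leaves $y\in T$. By averaging, we can always add a leaf that
reduces the number of these colors to at most $2/3$ of its value. After
$\lceil\log_{3/2}M\rceil$ additions none is left. Finally,
$2+\log_{3/2}M\leq4\log d$.
\end{proof}

\subsubsection*{2. The inductive statement}

We prove the following by induction on $s=0,1,\ldots,d$.

\begin{quote}
Every subtower of $X$ of the form $X(d+2s,d)$ contains a block $\beta$ and $s$
pairwise disjoint posts such that
\begin{enumerate}[label=\textup{(P\arabic*)},nosep]
\item\label{P1} the union of the posts is rainbow and has all its colors in
$F(\beta)$; and
\item\label{P2} any two of the feet are at least $2^d-2sM$ columns apart.
\end{enumerate}
\end{quote}
For $s=d$ this gives $|F(\beta)|\geq d(d+1)>M$, which is the desired contradiction.
For $s=0$ any block will do, and there is one by~\eqref{eq:large}.

Let $0\leq s<d$, and let $X'$ be a subtower of the form $X(d+2s+2,d)$. In the rest
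of the proof, neighborhoods and components are taken in $X'$. The four vertices
two rows below the top of $X'$ define four subtowers of the form $X(d+2s,d)$. Each
has a quarter of the columns of $X'$. Apply the induction hypothesis to the
leftmost and to the rightmost of them. Let $\beta_1$ and $\beta_2$ be the two
blocks, and let $W_1$ and $W_2$ be the unions of the respective posts. Put
\[
Y=F(\beta_1)\cap F(\beta_2).
\]
Let $B$ consist of $\beta_1$, $\beta_2$, $W_1$, $W_2$, and the vertical paths from
the top of $X'$ to the $2s$ feet and to one leaf of each block. Then $B$ is
connected. By~\ref{P1} we have $|W_1|,|W_2|\leq M$, so
\[
|B|\leq8M+2M+2d(4d+1)\leq19M.
\]

\subsubsection*{3. One more unique color}

Call a set $U\subseteq V(X')$ \emph{admissible} if
\begin{enumerate}[label=\textup{(A\arabic*)},nosep]
\item\label{A1} $U$ is connected and $X'-U$ contains no post;
\item\label{A2} every component of $X'-U$ meets $B$; and
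\item\label{A3} $N(U)$ is rainbow, its colors belong to $Y$, and none of them
occurs on $B\cap U$.
\end{enumerate}
The set $V(X')$ is admissible. Fix an admissible set $U$ with as few vertices as
possible.

By~\ref{A3} we have $|N(U)|\leq M$. A column that avoids $N(U)$ is either contained
in $U$ or disjoint from $U$, and~\ref{A1} excludes the second case. Hence
\begin{equation}\label{eq:columns}
\text{all but at most $M$ columns of $X'$ are contained in $U$.}
\end{equation}
In particular, $U$ contains at least $3M$ leaves of each of $\beta_1$ and
$\beta_2$. By the claim in Step~1, there is a nonempty set $Q\subseteq B\cap U$ of
at most $8\log d$ leaves with $\bigcap_{y\in Q}F(y)\subseteq Y$. Define
\[
H_0=(B\cap U)\cup\partial U,\qquad
H=H_0\cup\{v\in N(U): \phi(v)\text{ occurs on }H_0\}.
\]
The set $\partial U$ is the union of the sets $N(D)$ over all components $D$ of
$X'-U$. So $H_0$ is connected by~\ref{A2} and
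Lemma~\ref{lem:detour}\ref{det-reroute}. Every vertex of $N(U)$ has a neighbor in
$\partial U$, so $H$ is connected as well. Since the maximum degree is at most $7$,
\[
|H|\leq|B|+7|N(U)|+|N(U)|\leq27M.
\]
Moreover $Q\subseteq H$. By our assumption, some vertex $z\in H$ has a color that
is unique in $H$ and belongs to $Y$.

Every vertex of $H-H_0$ shares its color with a vertex of $H_0$, so $z\in H_0$.
Then $\phi(z)$ does not occur on $N(U)$, since such a vertex of $N(U)$ would belong
to $H$. Put $Z=N(U)\cup\{z\}$. Together with~\ref{A3} we obtain:
\begin{equation}\label{eq:Z}
\text{$Z$ is rainbow, its colors belong to $Y$, and none of them occurs on
$(B\cap U)-Z$.}
\end{equation}

\subsubsection*{4. A new post}

\begin{klaim}
$Z$ contains a post.
\end{klaim}

\begin{proof}
Suppose that it does not. By~\eqref{eq:large} and~\eqref{eq:columns}, some column
is contained in $U-z$. Let $U'$ be the component of $U-z$ that contains this
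column. Then $N(U')\subseteq Z$. We show that $U'$ is admissible, which contradicts
the choice of $U$.

For~\ref{A1}, suppose that a component $D$ of $X'-U'$ contains a post. The row of
leaves and the ceiling are paths, and each of them meets both $D$ and $U'$. Hence
each of them meets $\partial D$. By Lemma~\ref{lem:detour}\ref{det-boundary} the
set $\partial D$ is connected, so it contains a post. But
$\partial D\subseteq N(U')\subseteq Z$, a contradiction.

For~\ref{A2}, note that every component of $U-z$ has a neighbor of $z$. So $U-U'$
is connected and contains $z$. As $z\in H_0$, the vertex $z$ lies in $B$ or has a
neighbor in $X'-U$. It follows that every component of $X'-U'$ contains a vertex of
$B$ or a whole component of $X'-U$. In both cases it meets $B$.

Finally, \ref{A3} follows from~\eqref{eq:Z}, because $N(U')\subseteq Z$ and
$B\cap U'\subseteq(B\cap U)-Z$.
\end{proof}

Fix a post $P_0\subseteq Z$. We assume that its foot lies in the right half of
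$X'$, and we continue with $\beta_1$ and $W_1$. If the foot lies in the left half,
the same argument applies to $\beta_2$ and $W_2$. Put
\[
W=(W_1\cap U)\cup Z.
\]
By~\ref{P1} and~\eqref{eq:Z}, the set $W$ is rainbow and has all its colors in
$F(\beta_1)$. In particular $|W|\leq M$.

\subsubsection*{5. Moving the old posts}

The $s$ posts in $W_1$ need not lie in $W$. We replace each of them by a nearby
post that does.

\begin{klaim}
For every post $P\subseteq W_1$ there is a post $P'\subseteq W$ whose foot is at
most $M$ columns away from the foot of $P$.
\end{klaim}

\begin{proof}
By~\ref{A1}, $P$ meets $U$. Let $P^*$ be the union of $P\cap U$ and the sets
$\partial D$, over all components $D$ of $X'-U$ that meet $P$. Then
$P^*\subseteq W$, and $P^*$ is connected by
Lemma~\ref{lem:detour}\ref{det-reroute}.

If the last vertex of $P$ is in $U$, then it is a vertex of $P^*$ in the ceiling.
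Otherwise it lies in a component $D$ of $X'-U$. The ceiling also meets $U$,
by~\eqref{eq:columns}, and so it meets $\partial D\subseteq P^*$.

Let $y$ be the foot of $P$. If $y\in U$, put $y'=y$. Otherwise $y$ lies in a
component $D$ of $X'-U$. Take $M+1$ consecutive leaves of $X'$ that include $y$.
By~\eqref{eq:columns} one of them is in $U$, and so one of them, say $y'$, is in
$\partial D$. In both cases $y'$ is a leaf in $P^*$ at most $M$ columns away from
$y$. As $P^*$ is connected and meets the ceiling, it contains a post with foot
$y'$.
\end{proof}

Together with $P_0$ we now have $s+1$ posts in $W$. The feet of the old posts were
in the leftmost quarter of $X'$, so they were at least $2^d$ columns away from the
foot of $P_0$. Each of them has moved by at most $M$ columns. Hence any two of the
$s+1$ feet are at least $2^d-2(s+1)M$ columns apart, which is~\ref{P2}.
By~\eqref{eq:large} this distance exceeds $2M$. An edge of the base joins equal or
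consecutive columns, and each post has at most $|W|\leq M$ vertices. So each post
stays within $M$ columns of its foot, and the posts are pairwise disjoint. They
satisfy~\ref{P1} with the block $\beta_1$, since they lie in $W$. This finishes the
induction and the proof of Lemma~\ref{lem:tower}.\qed

\subsection{Proof of the lower bound}

Let $p\geq250d^3$. We use the graphs of Section~\ref{sec:construction} with
\[
b=\left\lfloor\frac{p}{32\log d}\right\rfloor,\qquad
a=\left\lfloor\frac{b}{4d+1}\right\rfloor.
\]
Then $b\geq4d+1$, so $a\geq1$ and $a\geq b/(9d)$. Also $\ell\leq2b$, and therefore
\begin{equation}\label{eq:budget}
8\ell\log d+27d^2(4d+2)\ \leq\ \frac p2+125d^3\ \leq\ p.
\end{equation}

\begin{klaim}
Let $0\leq t\leq ab$, and let $\phi$ be a $p$-centered coloring of $G_t$ with at
most $c$ colors. Then $G_t$ has a chain whose towers together carry at least
$td^2/2$ colors.
\end{klaim}

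\begin{proof}
We use induction on $t$. The case $t=0$ is trivial. Let $t\geq1$ and let $X_t$ be
the first tower of $G_t$. For each leaf $y$ of $X_t$, two of the copies of
$G_{t-1}$ attached at $y$ are colored identically, by the pigeonhole principle.
Call them $G_y$ and $G'_y$. The restriction of $\phi$ to $G_y$ is $p$-centered. So
$G_y$ has a chain whose towers carry a set $C(y)$ of at least $(t-1)d^2/2$ colors.
Put
\[
F(y)=\phi(X_t)-C(y).
\]
If $|F(y)|\geq d^2/2$ for some $y$, then we extend the chain of $G_y$ by $G_t$ and
are done.

Otherwise Lemma~\ref{lem:tower} gives a subgraph $H$ of $X_t$ and a set $Q$ of
leaves. Every color that is unique in $H$ is missing from $F(y)$ for some
$y\in Q$, and so it belongs to $C(y)$. Assign it to one such $y$, and let $A_y$ be
the set of colors assigned to $y$. Then $\sum_{y\in Q}|A_y|\leq27d^2$.

For $y\in Q$ we build a subgraph $T_y$ of $G_y$. Start with the spine of the chain.
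For each color in $A_y$, choose a vertex of this color in a tower of the chain, and
add the vertical path to it from the top of that tower. By Lemma~\ref{lem:spine},
$T_y$ is connected, contains the root of $G_y$, and has at most $\ell+(4d+1)|A_y|$
vertices. Let $T'_y$ be the corresponding subgraph of $G'_y$.

Let $H^*$ be the union of $H$ and all the sets $T_y$ and $T'_y$. It is connected,
since $y\in H$ is adjacent to the roots of $G_y$ and $G'_y$. Every color on $T_y$ is
repeated on $T'_y$, and every color that is unique in $H$ occurs on some $T_y$.
Hence $H^*$ has no unique color. By~\eqref{eq:budget}, the number of colors on
$H^*$ is at most
\[
|H|+\sum_{y\in Q}|T_y|\ \leq\ 27d^2+8\ell\log d+27d^2(4d+1)\ \leq\ p.
\]
This contradicts the assumption that $\phi$ is $p$-centered.
\end{proof}

A $p$-centered coloring of $G_{ab}$ either uses more than $c$ colors or, by the
claim, uses at least $abd^2/2=c/2$ colors. Therefore
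\[
\chi_p(G_{ab})\ \geq\ \frac{ab\,d^2}{2}\ \geq\ \frac{b^2d}{18}\ \in\
\Omega\!\left(\frac{d\,p^2}{\log^2d}\right).
\]
With Lemma~\ref{lem:planar} this proves Theorem~\ref{thm:tw}\ref{tw-cen}, and
hence Theorem~\ref{thm:centered}.

\section{Lower bound for weak coloring numbers: Short detours}\label{sec:wcol}

\subsection{Proof of the lower bound for a single tower}

Deleting $d$ vertices from a tower leaves one large component, and distances
inside this component are still $\Oh(d)$. We use this fact once for each of $2d$
rows of the binary tree.

\begin{lemma}\label{lem:order}
For every ordering $\sigma$ of $V(X)$ there is a leaf $y$ with
$|\WReach_{15d}[X,\sigma,y]|\geq d^2$.
\end{lemma}

\begin{proof}
Let $X'$ be a subtower with more than $d$ columns, and let $Z$ be a set with at
most $d$ vertices in $X'$. Then some column of $X'$ avoids $Z$, and so does one of
the $d+1$ rows of the base of $X'$. Each row of the base meets each column. Hence
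all columns of $X'$ that avoid $Z$ lie in a single component of $X'-Z$. We denote
it by $K(X',Z)$. If $X''\subseteq X'$ and $Z''\supseteq Z$, then
\begin{equation}\label{eq:monotone}
K(X'',Z'')\subseteq K(X',Z)
\end{equation}
whenever both sides are defined. Indeed, the left side is a connected subset of
$X'-Z$ that contains a column.

We construct a set $Z$ and subtowers $X=X^0\supset X^1\supset\cdots\supset X^{2d}$,
where $X^i$ has the form $X(3d-i,d)$. Each of them has at least $2^d>d$ columns.
Initially $Z$ is empty. Round $i$, for $i=0,\ldots,2d-1$, begins with
$|Z\cap X^i|\leq d/2$. As long as $|Z\cap X^i|<d$, we add to $Z$ the smallest
vertex of $K(X^i,Z)$. After that, the two children of the top of $X^i$ define two
disjoint subtowers, and one of them has at most $d/2$ vertices of $Z$. We choose it
as $X^{i+1}$. Every round adds at least $d/2$ vertices, so in the end
$|Z|\geq d^2$.

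Let $y$ be a leaf in $K(X^{2d},Z)$ for the final set $Z$. We show that every
$z\in Z$ is weakly $15d$-reachable from $y$. Suppose that $z$ was added in round
$i$ as the smallest vertex of the component $U$. By~\eqref{eq:monotone} we have
$y\in U$. Let $B$ be the union of the vertical paths from the top of $X^i$ to $y$
and to $z$. It has at most $8d+1$ vertices. Within $X^i$ we have $|N(U)|\leq d$,
and so $|\partial U|\leq7d$. By Lemma~\ref{lem:detour}\ref{det-reroute}, applied in
$X^i$, the vertices $y$ and $z$ lie in a connected subset of
$(B\cap U)\cup\partial U$. So they are joined by a path in $U$ with at most $15d$
edges, and $z$ is the smallest vertex of this path.
\end{proof}

\subsection{Proof of the lower bound for planar graphs}

Let $r\geq45d$. We use the graph $G=G_{ab}$ with
\[
b=\lfloor r/3\rfloor,\qquad a=\lfloor b/(4d+1)\rfloor.
\]
Again $a\geq1$, $a\geq b/(9d)$, and $\ell\leq2b$. Thus $\ell+15d\leq r$. Suppose
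that $\sigma$ is an ordering of $V(G)$ with $|\WReach_r[G,\sigma,v]|<c$ for every
vertex $v$.

We choose a chain $G=G^{ab}\supset\cdots\supset G^0$ from the outside in. Given
$G^i$ with $i\geq1$, let $y_i$ be the leaf of its first tower $X_i$ provided by
Lemma~\ref{lem:order}. More than $c$ copies of $G_{i-1}$ are attached at $y_i$.
Suppose that one of these copies has a vertex smaller than $y_i$ at distance at
most $4d+1$ from its root, measured in the copy. Then it contains a vertex that is
weakly $(4d+2)$-reachable from $y_i$. As $4d+2\leq r$, this happens for fewer than
$c$ copies. Choose $G^{i-1}$ among the other copies. Then the root of $G^{i-1}$ is
larger than $y_i$, and if $i\geq2$, so are all vertices of $X_{i-1}$.

Since $y_{i-1}\in X_{i-1}$, it follows that for all $j<i$ the root of $G^j$ and the
vertices of $X_j$ are larger than $y_i$. Let $u$ be the vertex of $G^0$, and apply
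Lemma~\ref{lem:spine} to the chain $G^{i-1}\supset\cdots\supset G^0$. Its spine,
extended by $y_i$, is a path from $u$ to $y_i$ with at most $\ell$ edges on which
$y_i$ is the smallest vertex. Consequently
\[
\WReach_{15d}[X_i,\sigma,y_i]\subseteq\WReach_r[G,\sigma,u]
\qquad\text{for } i=1,\ldots,ab.
\]
The sets on the left are pairwise disjoint and have at least $d^2$ elements each.
So $|\WReach_r[G,\sigma,u]|\geq abd^2=c$, a contradiction. We conclude that
\[
\wcol_r(G)\ \geq\ ab\,d^2\ \geq\ \frac{b^2d}{9}\ \geq\ \frac{d\,r^2}{144}.
\]
With Lemma~\ref{lem:planar} this proves Theorem~\ref{thm:tw}\ref{tw-wcol}, and
hence Theorem~\ref{thm:wcol}.

\begin{proof}[Proof of Corollary~\ref{cor:ordered}]
Let $r=\lfloor(p-1)/2\rfloor$, and let $\phi$ be an ordered $p$-centered coloring of
$G$ with ordering $\sigma$. Consider two vertices $u<u'$ in
$\WReach_r[G,\sigma,v]$. The two witnessing paths form a connected subgraph with at
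most $2r+1\leq p$ vertices, and $u$ is its smallest vertex. Hence
$\phi(u)\neq\phi(u')$. So $\phi$ uses at least $\wcol_r(G)$ colors, and
Theorem~\ref{thm:wcol} applies.
\end{proof}

\section{Further directions}\label{sec:further}

The main problem that remains is the order of growth of $\chi_p$ on planar graphs.

\begin{question}
Is there $\delta>0$ such that planar graphs have $p$-centered colorings with
$\Oh(p^{3-\delta})$ colors?
\end{question}

By Corollary~\ref{cor:ordered}, such colorings could not be ordered. In the other
direction, our proof stops at $d\approx p^{1/3}$ because it has to repeat up to
$\Theta(d^2)$ colors, at a cost of $\Theta(d)$ further colors each.
By~\eqref{eq:hlmr}, an exponent above $7/3$ would need graphs whose treewidth is
polynomially larger than $p^{1/3}$.

The fractional treedepth-fragility rate of Dvořák and Sereni~\cite{DS20} is a third
parameter for which the known bounds on planar graphs are $\Omega(p^2\log p)$ and
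$\Oh(p^3\log p)$. Our arguments do not improve either of them.

\begin{question}
Is the fractional treedepth-fragility rate of planar graphs $p^{2+o(1)}$?
\end{question}

\end{document}
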